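\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
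\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\TS}{\operatorname{TS}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A classification of closed ideals]{A classification of the closed ideals in algebras of multipliers on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be the norm closure of the polynomials in the multiplier algebra of a regular unitarily invariant space on the ball. A closed ideal of $\A$ is known to be determined by its weak-$*$ closure and its zero set on the sphere. We determine exactly which pairs of a weak-$*$ closed ideal and a closed set arise in this way. For the Drury--Arveson space, the set must contain the boundary spectrum of the ideal, the ideal must vanish quasi-everywhere on the set, and nothing else is needed. In dimension at least two this criterion fails for every larger standard space. For the ball algebra it becomes correct once we ask for generators that vanish continuously on the set.
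\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper classifies the closed ideals of $\A_d$, the norm closure of the polynomials in the multiplier algebra $\M_d$ of the Drury--Arveson space $H^2_d$. More generally, we treat the norm closure $\A$ of the polynomials in the multiplier algebra $\M$ of any regular unitarily invariant space $\cH$ on the unit ball $\bB_d\subset\bC^d$. This family, which is defined in Section~\ref{S:prelim}, also contains the ball algebra $A(\bB_d)$.

Write $\bS_d$ for the unit sphere, $Z(\J)\subset\ol{\bB_d}$ for the common zero set of $\J\subset\A$, and $\I(X)$ for the ideal of functions in $\A$ that vanish on $X\subset\ol{\bB_d}$. Our model is the following theorem on the disc algebra \cite{Carleson,Rudin57,Hoffman}.

\begin{theorem}[Beurling, Carleson, Rudin]\label{T:disc}
The formula $\J=\omega H^\infty(\bD)\cap\I(K)$ puts the non-zero closed ideals of $A(\bD)$ in bijection with the pairs $(\omega H^\infty(\bD),K)$, where $\omega$ is inner and $K\subset\bS_1$ is a closed set of measure zero containing the singularities of $\omega$ on the circle.
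\end{theorem}

This theorem has two halves. One says that an ideal can be recovered from two invariants, and the other lists the values that the invariants take. In several variables, the first half was proved by Hedenmalm \cite{Hed} for the ball algebra, by Clou\^atre and Davidson \cite[Theorem~4.1]{CD18} for $\A_d$, and by Davidson and Hartz \cite[Theorem~1.6]{DH} in general.

\begin{theorem}[Hedenmalm, Clou\^atre--Davidson, Davidson--Hartz]\label{T:known}
If $\J$ is a closed ideal of $\A$ with weak-$*$ closure $\widetilde\J$ in $\M$, then
\[ \J=\widetilde\J\cap\I(Z(\J)\cap\bS_d). \]
\end{theorem}

Theorem~\ref{T:known} does not say which weak-$*$ closed ideals have the form $\widetilde\J$, or which sets can accompany them. Given a weak-$*$ closed ideal $\N$ and a closed set $K$, it does not even tell us whether $\N\cap\I(K)$ is non-zero. The closest results that we know concern totally null sets. Clou\^atre and Davidson settled the case $\N=\M_d$ \cite[Corollaries~3.5 and~3.6]{CD18}, and they produced zero sets from totally null sets and interpolating sequences \cite[Theorem~5.4 and Corollary~5.13]{CD18}; see also \cite{DH}. We prove the second half of Theorem~\ref{T:disc} in the full generality of Theorem~\ref{T:known}.

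Section~\ref{S:prelim} collects the background and introduces the notions used in the answer. The \emph{boundary spectrum} of a weak-$*$ closed ideal $\N\subset\M$ is the closed set
\[
\Sigma(\N)=\{\zeta\in\bS_d:\ 1-\ip{z,\zeta}\text{ is not invertible modulo }\N\}.
\]
For a closed set $K\subset\bS_d$, we let $\E(K)$ be the ideal of multipliers whose essential norm, localized at $K$, is zero. When $\A=A(\bB_d)$, these are the bounded holomorphic functions that tend to $0$ at every point of $K$.

In Section~\ref{S:duality} we show that a bounded functional on $\M$ which annihilates $\N$ is weak-$*$ continuous away from $\Sigma(\N)$ (Theorem~\ref{T:localize}). This is the main technical step. The classical tool for such a statement is the Cauchy integral, which is not available for a general multiplier norm. We replace it with a concentration estimate for the weights of the monomials.

The classification is obtained in Section~\ref{S:ideals} (Theorem~\ref{T:main}).

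\begin{theorem}\label{T:intro1}
Let $\cH$ be a regular unitarily invariant space. The map $\J\mapsto(\widetilde\J,Z(\J)\cap\bS_d)$ is a bijection from the closed ideals of $\A$ onto the pairs $(\N,K)$, with $\N\subset\M$ a weak-$*$ closed ideal and $K\subset\bS_d$ a closed set, such that
\[
\Sigma(\N)\subset K\quad\text{and}\quad \N\cap\E(K)\text{ is weak-$*$ dense in }\N .
\]
Its inverse is $(\N,K)\mapsto\N\cap\I(K)$.
\end{theorem}

For complete Pick spaces, the second condition can be relaxed to a measure theoretic one: the Henkin measures on $K$ should annihilate $\N$ (Theorem~\ref{T:pick}). For $H^2_d$ both conditions then have a function theoretic form. Here \emph{quasi-everywhere} means outside a totally null set, or equivalently outside a set of capacity zero in the sense of Chalmoukis and Hartz \cite{CH}.

\begin{theorem}\label{T:intro2}
The formula $\J=\N\cap\I(K)$ puts the closed ideals of $\A_d$ in bijection with the pairs of a weak-$*$ closed ideal $\N\subset\M_d$ and a closed set $K\subset\bS_d$ such that
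\begin{enumerate}
\item for each $\zeta\in\bS_d\setminus K$, some $f\in\N$ has $\liminf_{z\to\zeta}|f(z)|>0$;
\item each $f\in\N$ has radial limit $0$ quasi-everywhere on $K$.
\end{enumerate}
\end{theorem}

The weak-$*$ closed ideals of $\M_d$ correspond to the invariant subspaces of $H^2_d$ \cite[Theorem~2.4]{DRS}. For $d=1$ and $\N=\omega H^\infty(\bD)$, condition (i) says that $K$ contains the singularities of $\omega$, and (ii) says that $K$ has measure zero. So we recover all of Theorem~\ref{T:disc}.

In Section~\ref{S:zero} we deduce a criterion for zero sets (Corollary~\ref{C:zero}) and show that the conditions above are sharp. In particular, one might hope that the measure theoretic criterion holds for every $\cH$. Let $\cH_s$ be the space with kernel $(1-\ip{z,w})^{-s}$, $s>0$, so that $\cH_1=H^2_d$ and $\cH_d$ is the Hardy space. Theorem~\ref{T:sharp} shows that $H^2_d$ is the last space in this scale for which the hope is justified.

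\begin{theorem}\label{T:intro3}
For $\cH=\cH_s$, the density condition in Theorem~\ref{T:intro1} can be replaced by the condition that all Henkin measures on $K$ annihilate $\N$ if and only if $s\le1$ or $d=1$.
\end{theorem}

\section{Background and notation}\label{S:prelim}

Fix an integer $d\ge1$. Throughout, $\cH$ is a \emph{regular unitarily invariant space}, that is, a reproducing kernel Hilbert space on $\bB_d$ with kernel
\[
k(z,w)=\sum_{n\ge0}a_n\ip{z,w}^n,\qquad a_0=1,\quad a_n>0,\quad \lim_{n\to\infty}\frac{a_n}{a_{n+1}}=1 .
\]
It is a \emph{complete Pick space} if $1/k(z,w)=1-\sum_{n\ge1}b_n\ip{z,w}^n$ with all $b_n\ge0$. Examples are the Dirichlet space and $\cH_s$ for $0<s\le1$. For the Hardy space we have $\M=H^\infty(\bB_d)$ and $\A=A(\bB_d)$.

We have $\|z^\beta\|_\cH^2=\beta!/(|\beta|!\,a_{|\beta|})$, and the normalized monomials $e_\beta$ form an orthonormal basis. With $\ell=|\alpha|$ and $m=|\beta|$, this gives
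\begin{equation}\label{E:weights}
\|z^\alpha e_\beta\|_\cH^2=\frac{a_m}{a_{m+\ell}}\frac{\alpha!}{\ell!}\,p(\alpha,\beta),
\qquad
p(\alpha,\beta)=\frac{\prod_{i}\binom{\alpha_i+\beta_i}{\alpha_i}}{\binom{m+\ell}{\ell}}\le1 .
\end{equation}

We identify $f\in\M$ with the multiplication operator $M_f$ and write $\|f\|$ for its norm, which dominates $\|f\|_\infty$. The facts in this paragraph are in \cite[Section~2]{DH}. The algebra $\M$ is weak-$*$ closed in $B(\cH)$, and on bounded sets its weak-$*$ topology is that of pointwise convergence on $\bB_d$. For $0\le r<1$ the dilates $f_r(z)=f(rz)$ lie in $\A$, satisfy $\|f_r\|\le\|f\|$, and tend weak-$*$ to $f$ as $r\to1$. The space $\M_*$ of weak-$*$ continuous functionals is a closed subspace of $\M^*$, and restriction embeds it isometrically in $\A^*$. For $\N\subset\M$, we write $\N_\perp$ for the annihilator of $\N$ in $\M_*$.

Let $M(K)$ be the space of complex Borel measures on a closed set $K\subset\bS_d$. Integration against $\mu\in M(\bS_d)$ defines $\Phi_\mu\in\A^*$. The measure is \emph{Henkin} if $\Phi_\mu\in\M_*$, and then
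\begin{equation}\label{E:henkin}
\Phi_\mu(f)=\lim_{r\to1}\int f_r\,d\mu,\qquad f\in\M .
\end{equation}
A measure is \emph{totally singular} if it is singular to all Henkin measures, and $\TS(K)$ denotes the space of such measures in $M(K)$. A Borel set is \emph{totally null} if it is $|\mu|$-null for every Henkin measure $\mu$. The next result is due to Clou\^atre and Davidson \cite{CD16} for $H^2_d$. For the general case see \cite{BHM} and \cite[Theorem~1.2 and Section~2]{DH}.

\begin{theorem}\label{T:dual}
A measure that is absolutely continuous with respect to a Henkin measure is Henkin. Each $\mu\in M(K)$ is the sum of a Henkin measure in $M(K)$ and a measure in $\TS(K)$. Moreover, $\A^*=\M_*\oplus_1\TS(\bS_d)$ isometrically.
\end{theorem}

Let $\pi:B(\cH)\to\fQ$ be the quotient map onto the Calkin algebra, and write $\pi(f)=\pi(M_f)$. The algebra $C^*(\A)$ contains the compact operators, and $\pi(C^*(\A))$ is identified with $\rC(\bS_d)$ so that $\pi(f)=f|_{\bS_d}$ for $f\in\A$; see \cite[Section~2]{DH}. Thus $\rC(\bS_d)\subset\fQ$. We also use Dixmier's decomposition: each $\Theta\in B(\cH)^*$ can be written as
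\begin{equation}\label{E:dixmier}
\Theta=\omega+\Lambda\circ\pi,\qquad \omega\in B(\cH)_*,\quad\Lambda\in\fQ^*,\quad\|\Lambda\|\le\|\Theta\| .
\end{equation}

We turn to the boundary spectrum, noting that $\Sigma(\M)=\varnothing$. For complete Pick spaces, $\Sigma(\N)$ is the boundary part of the support of $\N$ studied by Clou\^atre and Timko \cite{CT}, and part (iii) below for $H^2_d$ is in their paper. For $\zeta\in\bS_d$ put $h_\zeta(z)=(1+\ip{z,\zeta})/2$.

\begin{lemma}\label{L:spectrum}
Let $\N\subset\M$ be a weak-$*$ closed ideal and let $\zeta\in\bS_d$.
\begin{enumerate}
\item If $\zeta\in\Sigma(\N)$, then every function in $\N\cap\A$ vanishes at $\zeta$.
\item If $\zeta\notin\Sigma(\N)$, then $\zeta$ has an open neighbourhood $U_\zeta\subset\bS_d$ on which $h_\zeta$ is bounded away from $0$ and for which
\[
\lim_{n\to\infty}\dist(h_\zeta^n,\N)\,\sup_{U_\zeta}|h_\zeta|^{-n}=0 .
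\]
\item If $\cH$ is $H^2_d$ or the Hardy space, then $\zeta\notin\Sigma(\N)$ if and only if some $f\in\N$ has $\liminf_{z\to\zeta}|f(z)|>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\N\ne\M$. By \eqref{E:weights}, unitary invariance and regularity,
\[
\|\ip{z,\xi}^n\|^2\le\sup_m a_m/a_{m+n}\le C_\ep(1+\ep)^n
\]
for $\xi\in\bS_d$ and $\ep>0$. So each $\ip{z,\xi}$ has spectral radius at most $1$. Hence every character $\rho$ of $\M$ agrees on $\A$ with evaluation at a point $\lambda\in\ol{\bB_d}$, and we say that $\rho$ lies over $\lambda$. Each of the equations $\ip{\lambda,\zeta}=1$ and $|h_\zeta(\lambda)|=1$ holds only for $\lambda=\zeta$. By Gelfand theory, $\zeta\in\Sigma(\N)$ exactly when some character over $\zeta$ vanishes on $\N$, which gives (i). Otherwise $h_\zeta+\N$ has spectral radius $r<1$, and (ii) holds with $U_\zeta=\{|h_\zeta|>(1+r)/2\}$.

If $\zeta\notin\Sigma(\N)$, then $\N$ contains a function $1-(1-\ip{z,\zeta})g$ with $g\in\M$, and this tends to $1$ at $\zeta$. For the two spaces in (iii), if $\rho$ lies over $\zeta$ then $\rho(f)$ is a cluster value of $f$ at $\zeta$, for every $f\in\M$. This is McDonald's theorem \cite{McD} for $H^\infty(\bB_d)$. For $\M_d$ it holds because $\bB_d$ is dense in the character space \cite{CSW}. So if $\zeta\in\Sigma(\N)$, then every $f\in\N$ has the cluster value $0$ at $\zeta$.
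\end{proof}

We need two ways for a multiplier to vanish on a closed set $K\subset\bS_d$. Define the \emph{essential norm at $K$} of $f\in\M$ by
\[
\|f\|_{e,K}=\inf\{\|\chi\,\pi(f)\|:\ \chi\in\rC(\bS_d),\ 0\le\chi\le1,\ \chi|_K=1\},
\]
and put
\begin{align*}
\E(K)&=\{f\in\M:\ \|f\|_{e,K}=0\},\\
\W(K)&=\{f\in\M:\ \Phi_\mu(f)=0\text{ for all Henkin }\mu\in M(K)\}.
\end{align*}
The seminorm $\|\cdot\|_{e,K}$ satisfies $\|fg\|_{e,K}\le\|f\|_{e,K}\|g\|$, and it equals $\max_K|f|$ for $f\in\A$. So $\E(K)$ is an ideal containing $\I(K)$. The space $\W(K)$ is weak-$*$ closed and invariant under multiplication by polynomials, so it too is an ideal.

\begin{lemma}\label{L:vanish}
Let $K\subset\bS_d$ be closed and let $f\in\M$.
\begin{enumerate}
\item If $f\in\E(K)$, then $f$ tends to $0$ at each point of $K$. In particular, $\E(K)\subset\W(K)$.
\item For the Hardy space, $f\in\E(K)$ if and only if $f$ tends to $0$ at each point of $K$.
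\item For $H^2_d$, $f\in\W(K)$ if and only if $f$ has radial limit $0$ quasi-everywhere on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V_\theta$ be the unitary $g\mapsto g(e^{i\theta}z)$ on $\cH$. For $T\in B(\cH)$, let $P_r(T)$ be the average of $V_\theta TV_\theta^*$ against the Poisson kernel for the point $r$. Then $P_r$ is contractive and $P_r(M_f)=M_{f_r}$. Take $T\in C^*(\A)$ with $\pi(T)=\chi$, and let $S$ be compact. Since $V_\theta TV_\theta^*$ and $V_\theta SV_\theta^*$ are norm continuous in $\theta$,
\[
\lim_{r\to1}\|P_r(TM_f+S)-(TM_{f_r}+S)\|=0 .
\]
Applying $\pi$ and taking the infimum over $S$, we obtain
\[
\limsup_{r\to1}\|\chi f_r\|_{\rC(\bS_d)}\le\|\chi\,\pi(f)\| .
\]
Hence $\limsup_{z\to\zeta}|f(z)|\le\|f\|_{e,K}$ for $\zeta\in K$. The inclusion follows from \eqref{E:henkin}.

(ii) On the Hardy space, $\chi\,\pi(f)$ is the image of the Toeplitz operator with symbol $\chi f$, so its norm is at most $\|\chi f\|_{L^\infty}$. If $f$ tends to $0$ at each point of $K$, this is as small as we like when $\chi$ is supported close to $K$.

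(iii) By \cite[Theorems~1.1 and~1.3]{CH}, $f$ has a radial limit $f^*$ outside a totally null Borel set. So $\Phi_\mu(f)=\int f^*d\mu$ for Henkin $\mu$, which gives one implication. For the other, test $f\in\W(K)$ against the Henkin measure $\ol{f^*}\,1_K|\mu|$ to get $\int_K|f^*|^2d|\mu|=0$.
\end{proof}

\section{Duality and localization in $\M$}\label{S:duality}

Our first aim is to show that, in the Calkin algebra, $\ol{z_j}\,\pi(f)$ is the image of a multiplier up to an error that depends compactly on $f$. For $H^\infty(\bB_d)$ this is the compactness of Hankel type operators that underlies Henkin's theorem (see \cite[Chapters~6 and~9]{Rudin}), a property that Cole and Gamelin \cite{CG} developed under the name of tightness.

We begin with an estimate on monomials in which the coefficients $a_n$ do not appear.

\begin{lemma}\label{L:monomial}
Let $\alpha,\beta$ be multi-indices with $\ell=|\alpha|\ge1$, and put $y=(\alpha_1+\beta_1)/|\alpha+\beta|$. Then
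\[
\|z^\alpha e_\beta\|_\cH\le(\ell+1)^{d/2}\exp\big(-(\alpha_1-\ell y)^2/\ell\big)\,\|z^\alpha\| .
\]
\end{lemma}

\begin{proof}
Put $m=|\beta|$. Comparing coefficients of $x^m$ in $\prod_i(1-x)^{-\alpha_i-1}=(1-x)^{-\ell-d}$ gives
\[
\sum_{|\gamma|=m}\prod_{i=1}^d\binom{\alpha_i+\gamma_i}{\alpha_i}=\binom{m+\ell+d-1}{m}.
\]
So the mean of $p(\alpha,\gamma)$ over all $\gamma$ with $|\gamma|=m$ is
\[
\frac{\binom{m+\ell+d-1}{m}}{\binom{m+d-1}{m}\binom{m+\ell}{\ell}}
=\prod_{i=1}^{d-1}\frac{i\,(m+\ell+i)}{(m+i)(\ell+i)}\ge(\ell+1)^{-d}.
\]
Choose such a $\gamma$ with $p(\alpha,\gamma)\ge(\ell+1)^{-d}$. By \eqref{E:weights},
\[
\|z^\alpha e_\beta\|_\cH^2=\frac{p(\alpha,\beta)}{p(\alpha,\gamma)}\|z^\alpha e_\gamma\|_\cH^2\le(\ell+1)^d\,p(\alpha,\beta)\,\|z^\alpha\|^2 .
\]

Now draw $\ell$ balls without replacement from an urn containing $\alpha_i+\beta_i$ balls of colour $i$, for $1\le i\le d$. Then $p(\alpha,\beta)$ is the probability of getting exactly $\alpha_i$ balls of each colour $i$. The number of balls of the first colour has mean $\ell y$. By Hoeffding's inequality \cite[Theorem~1 and Section~6]{Hoeffding}, it deviates from its mean by at least $t$ in a given direction with probability at most $e^{-2t^2/\ell}$. Thus $p(\alpha,\beta)\le\exp(-2(\alpha_1-\ell y)^2/\ell)$.
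\end{proof}

Rotations of the coordinates are isometries of $\M$. Averaging them gives two estimates for $f=\sum c_\alpha z^\alpha\in\M$. First, $\|c_\alpha z^\alpha\|\le\|f\|$. Second, if $v\in\bR^d$ and $\eta(x)=\int e^{ixt}d\nu(t)$ for a finite measure $\nu$ on $\bR$, then
\begin{equation}\label{E:fourier}
\Big\|\sum_\alpha\eta(v\cdot\alpha)\,c_\alpha z^\alpha\Big\|\le\|\nu\|\,\|f\| .
\end{equation}
For $b>0$, let $\eta_b$ be the $4b$-periodic function equal to $x$ on $[-b,b]$ and to $2b-x$ on $[b,3b]$. Then $|\eta_b(x)|\le|x|$ and
\[
\eta_b(x)=\frac{8b}{\pi^2}\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2}\sin\frac{(2j+1)\pi x}{2b},
\]
so \eqref{E:fourier} applies to $\eta_b$ with $\|\nu\|=b$. Let $R=\sum z_j\partial_j$. Taking $v=(1,\dots,1)$ and $b=n$ yields Bernstein's inequality $\|Ru\|\le n\|u\|$ for polynomials $u$ of degree at most $n$.

Define a diagonal operator $Y$ on $\cH$ by $Ye_0=0$ and $Ye_\gamma=(\gamma_1/|\gamma|)e_\gamma$ for $\gamma\ne0$. By \eqref{E:weights}, $M_{z_1}M_{z_1}^*e_\gamma=(a_{|\gamma|-1}/a_{|\gamma|})Ye_\gamma$ for $\gamma\neq0$. Therefore $\pi(Y)=|z_1|^2$.

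\begin{lemma}\label{L:poly}
There is a constant $C$, depending only on $d$, such that
\[
\|M_{z_1\partial_1u}-YM_{Ru}\|\le Cn^{7/8}\|u\|
\]
for every $n\ge1$ and every polynomial $u$ of degree at most $n$.
\end{lemma}

\begin{proof}
Write $u=\sum c_\alpha z^\alpha$ and $D=M_{z_1\partial_1u}-YM_{Ru}$. Let $N=\lceil n^{1/4}\rceil\le2n^{1/4}$, and partition $[0,1]$ into $N$ intervals of length $1/N$. Fix one of them, let $Q$ be the corresponding spectral projection of $Y$, and pick a point $t$ in it. Then
\[
QD=QM_{z_1\partial_1u-tRu}-Q(Y-t)M_{Ru},
\]
and the last term has norm at most $(n/N)\|u\|$.

Put $x_\alpha=\alpha_1-t|\alpha|$ and $b=2n/N$. We have $z_1\partial_1u-tRu=u'+u''$, where
\[
u'=\sum_\alpha\eta_b(x_\alpha)c_\alpha z^\alpha,\qquad
u''=\sum_{|x_\alpha|>b}\big(x_\alpha-\eta_b(x_\alpha)\big)c_\alpha z^\alpha .
\]
By \eqref{E:fourier}, $\|u'\|\le(2n/N)\|u\|$.

Suppose that $|\alpha|\le n$, $|x_\alpha|>b$ and $Qe_{\alpha+\beta}\ne0$. In the notation of Lemma~\ref{L:monomial} we have $|y-t|\le1/N$, so $|\alpha_1-\ell y|\ge n/N$ and
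\[
(\alpha_1-\ell y)^2/\ell\ge n/N^2\ge\sqrt n/4 .
\]
The operator $QM_{z^\alpha}$ sends the vectors $e_\beta$ to mutually orthogonal vectors. Hence the lemma gives
\[
\|QM_{c_\alpha z^\alpha}\|\le(n+1)^{d/2}e^{-\sqrt n/4}\|u\| .
\]
There are at most $(n+1)^d$ terms in $u''$, and $|x_\alpha-\eta_b(x_\alpha)|\le2n$. Thus
\[
\|QM_{u''}\|\le2n(n+1)^{3d/2}e^{-\sqrt n/4}\|u\|\le C_1\|u\|,
\]
where $C_1$ depends only on $d$. Altogether $\|QD\|\le(3+C_1)n^{3/4}\|u\|$. The $N$ projections $Q$ are orthogonal and sum to the identity, so $\|D\|\le\sqrt N\,(3+C_1)n^{3/4}\|u\|$.
\end{proof}

Consider Leibenson's operators
\[
(L_jf)(z)=\int_0^1(\partial_jf)(tz)\,dt,\qquad1\le j\le d,
\]
on holomorphic functions. They satisfy $L_jR=\partial_j$. Let $\fF$ be the norm closed linear span of the maps $\M\to\fQ$ of the form $f\mapsto\psi(f)T$, with $\psi\in\M_*$ and $T\in\fQ$. It is invariant under left multiplication by $\fQ$, and $\Lambda\circ\Delta\in\M_*$ whenever $\Delta\in\fF$ and $\Lambda\in\fQ^*$.

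\begin{theorem}\label{T:tight}
Each $L_j$ is a bounded weak-$*$ continuous operator on $\M$, and the map $\Delta_j(f)=\pi(L_jf)-\ol{z_j}\,\pi(f)$ belongs to $\fF$.
\end{theorem}

\begin{proof}
Choose a smooth function $\varphi$ on $\bR$, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Then $\eta(x)=(\varphi(x)-\varphi(2x))/x$ is also smooth and supported in $(-2,2)$. For $f=\sum c_\alpha z^\alpha\in\M$ and $n\ge0$, put
\[
u_n=2^{-n}\sum_\alpha\eta(2^{-n}|\alpha|)c_\alpha z^\alpha,\qquad
g_n=\sum_{m=0}^nRu_m=\sum_{\alpha\ne0}\varphi(2^{-n}|\alpha|)c_\alpha z^\alpha .
\]
By \eqref{E:fourier}, $\|u_n\|\le C2^{-n}\|f\|$ and $\|g_n\|\le C\|f\|$, with $C$ independent of $n$ and $f$. Also $g_n\to f-f(0)$ locally uniformly. Since $u_n$ has degree at most $2^{n+1}$, Lemma~\ref{L:poly} shows that
\[
D_n(f)=M_{z_1\partial_1u_n}-YM_{Ru_n}
\quad\text{satisfies}\quad
\|D_n(f)\|\le C'2^{-n/8}\|f\| .
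\]
From $L_1R=\partial_1$ we get $M_{z_1L_1g_n}=YM_{g_n}+\sum_{m\le n}D_m(f)$. So the multipliers $z_1L_1g_n$ are bounded, and they converge pointwise to $z_1L_1f$. It follows that $z_1L_1f\in\M$ and
\[
M_{z_1L_1f}=YM_f-f(0)Y+\sum_{m\ge0}D_m(f).
\]
Each $D_m(f)$ depends linearly on finitely many Taylor coefficients of $f$. Hence $z_1L_1$ is bounded on $\M$, and $f\mapsto\pi(z_1L_1f)-|z_1|^2\pi(f)$ lies in $\fF$.

The argument applies in any orthonormal coordinates. Taking $\xi\in\bS_d$ as the first basis vector, we get the same conclusion for the operator $\sum_{i,j}\ol{\xi_i}\xi_j\,z_iL_j$ and the function $\sum_{i,j}\ol{\xi_i}\xi_j\,z_i\ol{z_j}$. The matrices $(\ol{\xi_i}\xi_j)$ span all $d\times d$ matrices. Thus each $z_iL_j$ is bounded on $\M$, and
\[
\Delta_{ij}(f)=\pi(z_iL_jf)-z_i\ol{z_j}\,\pi(f)
\]
defines an element of $\fF$.

By \eqref{E:weights}, $\sum_i\|z_ie_\beta\|_\cH^2=\frac{a_m}{a_{m+1}}\frac{m+d}{m+1}$ for $|\beta|=m$, and these numbers are bounded below by some $c>0$. So $c\|g\|_\cH^2\le\sum_i\|z_ig\|_\cH^2$ for every holomorphic $g$, infinite values being allowed. Taking $g=hL_jf$ with $h\in\cH$ shows that $L_j$ is bounded on $\M$. It preserves pointwise convergence of bounded nets, so it is weak-$*$ continuous by the Krein--Smulian theorem. Finally, $\sum_i|z_i|^2=1$ in $\fQ$, whence $\Delta_j=\sum_i\ol{z_i}\,\Delta_{ij}\in\fF$.
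\end{proof}

For $\Lambda\in\fQ^*$ and $\chi\in\rC(\bS_d)$, define $\Lambda_\chi\in\M^*$ by $\Lambda_\chi(f)=\Lambda(\chi\,\pi(f))$.

\begin{corollary}\label{C:module}
For $\Lambda\in\fQ^*$ and $\chi,\chi'\in\rC(\bS_d)$,
\[
\dist(\Lambda_{\chi'\chi},\M_*)\le\|\chi\|_\infty\dist(\Lambda_{\chi'},\M_*).
\]
\end{corollary}

\begin{proof}
Replacing $\Lambda$ by $\Lambda(\chi'\,\cdot\,)$, we may assume $\chi'=1$. Suppose first that $\Lambda_1\in\M_*$. The set of $\chi$ with $\Lambda_\chi\in\M_*$ is a closed subspace of $\rC(\bS_d)$ containing $1$. It is invariant under multiplication by $z_j$ and $\ol{z_j}$, by Theorem~\ref{T:tight} and the identities
\[
\Lambda_{\chi z_j}(f)=\Lambda_\chi(z_jf),\qquad
\Lambda_{\chi\ol{z_j}}(f)=\Lambda_\chi(L_jf)-\Lambda(\chi\,\Delta_j(f)).
\]
So it is all of $\rC(\bS_d)$.

In general, let $\psi\in\M_*$. The Hahn--Banach theorem and \eqref{E:dixmier} give $\omega\in\M_*$ and $\Lambda'\in\fQ^*$ with $\Lambda_1-\psi=\omega+\Lambda'_1$ and $\|\Lambda'\|\le\|\Lambda_1-\psi\|$. The first case applies to $\Lambda-\Lambda'$. Therefore
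\[
\dist(\Lambda_\chi,\M_*)\le\|\Lambda'_\chi\|\le\|\chi\|_\infty\|\Lambda_1-\psi\| .\qedhere
\]
\end{proof}

We can now localize the functionals that annihilate an ideal.

\begin{theorem}\label{T:localize}
Let $\N\subset\M$ be a weak-$*$ closed ideal, and let $K\subset\bS_d$ be a closed set containing $\Sigma(\N)$. If $\Phi\in\M^*$ vanishes on $\N$, then $\Phi=\psi+\Psi$, where $\psi\in\M_*$ and, for some constant $C$,
\[
|\Psi(f)|\le C\|f\|_{e,K},\qquad f\in\M .
\]
\end{theorem}

\begin{proof}
By the Hahn--Banach theorem and \eqref{E:dixmier}, $\Phi=\omega+\Lambda_1$ with $\omega\in\M_*$ and $\Lambda\in\fQ^*$. Fix $\zeta\in\bS_d\setminus K$ and put $h=h_\zeta$. The functional $f\mapsto\Phi(h^nf)$ differs from $\Lambda_{h^n}$ by an element of $\M_*$. Since $\N$ is an ideal, its norm is at most $\|\Phi\|\dist(h^n,\N)$. If $\chi\in\rC(\bS_d)$ is supported in the set $U_\zeta$ of Lemma~\ref{L:spectrum}, then Corollary~\ref{C:module} gives
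\[
\dist(\Lambda_\chi,\M_*)\le\|\chi h^{-n}\|_\infty\,\|\Phi\|\dist(h^n,\N)\longrightarrow0 .
\]
By a partition of unity, $\Lambda_\chi\in\M_*$ for every $\chi$ that vanishes near $K$.

Write $\Lambda=\ip{\rho(\cdot)x,y}$ for a unital $*$-representation $\rho$ of $\fQ$ and vectors $x,y$. Let $P$ be the spectral projection of $\rho|_{\rC(\bS_d)}$ for the set $K$, and put $\Psi(f)=\ip{\rho(\pi(f))x,Py}$. Choose continuous functions $0\le\chi_n\le1$, each vanishing near $K$, which tend to $1$ pointwise off $K$. Then $\rho(\chi_n)y\to(I-P)y$, so $\Lambda_{\chi_n}\to\Lambda_1-\Psi$ in norm. Hence $\psi=\Phi-\Psi$ lies in $\M_*$. If $0\le\chi\le1$ and $\chi|_K=1$, then $\rho(\chi)P=P$, and so
\[
|\Psi(f)|=|\ip{\rho(\chi\,\pi(f))x,Py}|\le\|x\|\,\|y\|\,\|\chi\,\pi(f)\| .\qedhere
\]
\end{proof}

\section{Classification of the ideals of $\A$}\label{S:ideals}

By a \emph{pair} $(\N,K)$ we mean a weak-$*$ closed ideal $\N\subset\M$ together with a closed set $K\subset\bS_d$. We call the pair \emph{admissible} if $\N=\widetilde\J$ and $K=Z(\J)\cap\bS_d$ for some closed ideal $\J\subset\A$. By Theorem~\ref{T:known}, the closed ideals are in bijection with the admissible pairs, through $\J=\N\cap\I(K)$. So we must identify these pairs.

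The first step reduces the problem to a statement about $\M^*$. The use of the Krein--Smulian theorem here is modelled on \cite[Theorem~3.4]{CD18}.

\begin{proposition}\label{P:criterion}
Let $(\N,K)$ be a pair with $\Sigma(\N)\subset K$ and $\N\subset\W(K)$. Put
\[
V=\N_\perp+\{\Phi_\mu:\mu\in M(K)\}\subset\A^*,
\]
and suppose that
\begin{equation}\label{E:star}
\Phi|_\A\in V\quad\text{for every $\Phi\in\M^*$ that vanishes on $\N$.}
\end{equation}
Then $(\N,K)$ is admissible, and the unit ball of $\J=\N\cap\I(K)$ is weak-$*$ dense in that of $\N$.
\end{proposition}

\begin{proof}
Henkin measures on $K$ belong to $\N_\perp$, so $V=\N_\perp\oplus_1\TS(K)$ by Theorem~\ref{T:dual}. Let $(v_i)$ be a net in the unit ball of $V$ that converges weak-$*$ to $v\in\A^*$. Write $v_i=\psi_i+\Phi_{\mu_i}$, with $\psi_i\in\N_\perp$ and $\mu_i\in\TS(K)$ of norm at most $1$. Along a subnet, $\psi_i\to\Phi$ weak-$*$ in $\M^*$ and $\mu_i\to\mu$ weak-$*$ in $M(K)$. As $\Phi$ vanishes on $\N$, \eqref{E:star} gives $v=\Phi|_\A+\Phi_\mu\in V$. By the Krein--Smulian theorem, $V$ is weak-$*$ closed. Its preannihilator in $\A$ is $\J$, so
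\[
\J^\perp=V=\N_\perp\oplus_1\TS(K).
\]

For $\psi\in\M_*$ it follows that
\[
\|\psi|_\J\|=\dist(\psi,V)=\dist(\psi,\N_\perp)=\|\psi|_\N\| .
\]
By the Hahn--Banach separation theorem, the unit ball of $\J$ is weak-$*$ dense in that of $\N$. In particular $\widetilde\J=\N$.

Clearly $K\subset Z(\J)$. Let $\zeta\in\bS_d\setminus K$. Then $h_\zeta^n\to0$ uniformly on $K$, and $\dist(h_\zeta^n,\N)\to0$ by Lemma~\ref{L:spectrum}. So $v(h_\zeta^n)\to0$ for every $v\in V$. Since $h_\zeta^n(\zeta)=1$, evaluation at $\zeta$ is not in $V=\J^\perp$. Thus $Z(\J)\cap\bS_d=K$.
\end{proof}

The next result contains Theorem~\ref{T:intro1}.

\begin{theorem}\label{T:main}
A pair $(\N,K)$ is admissible if and only if $\Sigma(\N)\subset K$ and $\N\cap\E(K)$ is weak-$*$ dense in $\N$. In that case $\N\subset\W(K)$, condition \eqref{E:star} holds, and the unit ball of $\N\cap\I(K)$ is weak-$*$ dense in that of $\N$.
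\end{theorem}

\begin{proof}
If the pair comes from a closed ideal $\J$, then $\Sigma(\N)\subset K$ by Lemma~\ref{L:spectrum}(i), and $\N\cap\E(K)$ contains the weak-$*$ dense set $\J$.

Conversely, assume the two conditions. Since $\W(K)$ is weak-$*$ closed and contains $\E(K)$, it contains $\N$. Let $\Phi\in\M^*$ vanish on $\N$, and write $\Phi=\psi+\Psi$ as in Theorem~\ref{T:localize}. Then $\Psi$ vanishes on $\E(K)$, so $\psi$ vanishes on $\N\cap\E(K)$. By weak-$*$ continuity, $\psi\in\N_\perp$. For $f\in\A$ we have $|\Psi(f)|\le C\max_K|f|$, so $\Psi|_\A=\Phi_\mu$ for some $\mu\in M(K)$. This proves \eqref{E:star}, and Proposition~\ref{P:criterion} applies.
\end{proof}

For the ball algebra, Lemmas~\ref{L:spectrum} and~\ref{L:vanish} remove all reference to operators.

\begin{corollary}\label{C:ball}
A pair $(\N,K)$ is admissible for $A(\bB_d)$ if and only if
\begin{enumerate}
\item for each $\zeta\in\bS_d\setminus K$, some $f\in\N$ has $\liminf_{z\to\zeta}|f(z)|>0$;
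\item the functions in $\N$ that tend to $0$ at every point of $K$ are weak-$*$ dense in $\N$.
\end{enumerate}
\end{corollary}

For complete Pick spaces, a weaker form of vanishing is enough. We use the following distance formula, which goes back to work of Davidson and Pitts; see \cite[Theorems~2.4 and~2.5]{DRS} for $H^2_d$ and \cite[Theorems~2.2 and~2.3]{CT} in general. If $\cH$ is a complete Pick space, $\N\subset\M$ is a weak-$*$ closed ideal, and $Q$ is the projection onto the orthogonal complement of $\N\cH$, then
\begin{equation}\label{E:distance}
\dist(f,\N)=\|QM_fQ\|=\|QM_f\|,\qquad f\in\M .
\end{equation}

\begin{theorem}\label{T:pick}
Let $\cH$ be a regular unitarily invariant complete Pick space. A pair $(\N,K)$ is admissible if and only if $\Sigma(\N)\subset K$ and $\N\subset\W(K)$.
\end{theorem}

\begin{proof}
Necessity is part of Theorem~\ref{T:main}. For sufficiency we check \eqref{E:star}. Let $\Phi\in\M^*$ vanish on $\N$. By \eqref{E:distance}, the functional $QM_f\mapsto\Phi(f)$ is well defined and bounded. Extend it to $B(\cH)$ and apply \eqref{E:dixmier} to obtain
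\[
\Phi(f)=\omega(QM_f)+\Lambda(\pi(Q)\pi(f)),\qquad f\in\M .
\]
The first term is weak-$*$ continuous and vanishes on $\N$. On $\A$, the second term is integration against the measure $\mu$ that represents $\chi\mapsto\Lambda(\pi(Q)\chi)$. If $\zeta\in\bS_d\setminus K$ and $\chi$ is supported in $U_\zeta$, then
\[
\|\pi(Q)\chi\|\le\|QM_{h_\zeta^n}\|\,\|\chi h_\zeta^{-n}\|_\infty\longrightarrow0
\]
by \eqref{E:distance} and Lemma~\ref{L:spectrum}(ii). Hence $\mu\in M(K)$.
\end{proof}

Theorem~\ref{T:intro2} follows from this result and Lemmas~\ref{L:spectrum}(iii) and~\ref{L:vanish}(iii).

We can also list all closed ideals with a given weak-$*$ closure. For $\A_d$, Clou\^atre and Davidson \cite[Theorem~4.3]{CD18} showed that $Z(\J)\setminus Z(\widetilde\J\cap\A_d)$ is totally null. The next corollary holds for every $\cH$. It identifies the boundary part of the smaller zero set and includes the converse.

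\begin{corollary}\label{C:fibre}
Let $\N\subset\M$ be a weak-$*$ closed ideal and put $\Sigma=\Sigma(\N)$.
\begin{enumerate}
\item $\N\cap\A$ is weak-$*$ dense in $\N$ if and only if $\N\cap\E(\Sigma)$ is. For complete Pick spaces, this is equivalent to $\N\subset\W(\Sigma)$.
\item In that case $Z(\N\cap\A)\cap\bS_d=\Sigma$, and a pair $(\N,K)$ is admissible if and only if $K\supset\Sigma$ and $K\setminus\Sigma$ is totally null.
\item If $\Sigma$ is totally null, then $\N\cap\A$ is weak-$*$ dense in $\N$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{L:spectrum}(i), $\N\cap\A=\N\cap\I(\Sigma)\subset\E(\Sigma)$. So (i) and the first claim in (ii) follow from Theorems~\ref{T:main} and~\ref{T:pick}, applied to $(\N,\Sigma)$.

Suppose that $(\N,K)$ is admissible, so that $K\supset\Sigma$ and $\N\subset\W(K)$. Let $\mu$ be Henkin. Testing $f\in\N\cap\A$ against $\ol f\,1_K|\mu|$ gives $\int_K|f|^2d|\mu|=0$. Countably many of the sets $\{f\ne0\}$ cover $K\setminus\Sigma$, so $|\mu|(K\setminus\Sigma)=0$. Conversely, let $K\supset\Sigma$ with $K\setminus\Sigma$ totally null. Then $\W(K)=\W(\Sigma)\supset\N$. Condition \eqref{E:star} holds for $(\N,\Sigma)$, hence for $(\N,K)$, and Proposition~\ref{P:criterion} completes the proof of (ii).

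If $\Sigma$ is totally null, then (ii) for the ideal $\M$ shows that $\I(\Sigma)$ is weak-$*$ dense in $\M$. So each $f\in\N$ lies in the weak-$*$ closure of $f\,\I(\Sigma)\subset\N\cap\E(\Sigma)$, and (iii) follows from (i).
\end{proof}

\section{Zero sets and sharpness}\label{S:zero}

A \emph{zero set} for $\A$ is a set of the form $Z(\J)$. Closed totally null sets are zero sets for $\A_d$ \cite[Proposition~5.1]{CD18}, but for $d\ge2$ the sphere contains others \cite[Section~11]{DH}. The classification gives a necessary and sufficient condition in which the algebra $\A$ does not appear.

\begin{corollary}\label{C:zero}
Let $X\subset\ol{\bB_d}$ be closed. For $\A=\A_d$, let $\N_0$ consist of the multipliers that vanish on $X\cap\bB_d$ and have radial limit $0$ quasi-everywhere on $X\cap\bS_d$. For $\A=A(\bB_d)$, let $\N_0$ consist of the bounded holomorphic functions that tend to $0$ at every point of $X$.

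In either case, $X$ is a zero set for $\A$ if and only if for each $\lambda\in\ol{\bB_d}\setminus X$ there is $f\in\N_0$ with $\liminf_{z\to\lambda}|f(z)|>0$. When this holds, the unit ball of $\I(X)$ is weak-$*$ dense in that of $\N_0$.
\end{corollary}

\begin{proof}
Necessity holds because $\I(X)\subset\N_0$. For the converse, let $\N$ be the weak-$*$ closure of $\N_0$ and let $K=X\cap\bS_d$. In the case of $\A_d$ we have $\N=\N_0$, by Lemma~\ref{L:vanish}(iii). By Theorem~\ref{T:intro2} or Corollary~\ref{C:ball}, the pair $(\N,K)$ is admissible. The corresponding ideal is $\N\cap\I(K)=\I(X)$. Its zero set meets the sphere in $K$. By weak-$*$ density, it meets the ball in the common zero set of $\N$, which is $X\cap\bB_d$. The last claim is part of Theorem~\ref{T:main}.
\end{proof}

Next we show that the two conditions in the classification cannot be simplified in the obvious ways. First, $\Sigma(\N)$ cannot be replaced by the set of boundary limit points of the zeros of $\N$, even when $\N$ is the full ideal of a sequence.

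\begin{proposition}\label{P:sequence}
There is a sequence $F\subset\bB_2$, converging to one point of $\bS_2$, such that the ideal $\N=\{f\in\M_2:f|_F=0\}$ has zero set exactly $F$ in $\bB_2$, while $\Sigma(\N)$ contains a circle. In particular, $\ol F$ is not a zero set for $\A_2$.
\end{proposition}

\begin{proof}
We use the function $q=2z_1z_2$, as in \cite{Arv}. Put $r_n=1-2^{-n}$ for $n\geq1$. Let $\Gamma=\{2^{-1/2}(e^{i\theta},e^{-i\theta}):\theta\in\bR\}$ and fix $\zeta_0\in\Gamma$. The curve $V_n=\{z\in\bB_2:q(z)=r_n\}$ is an annulus containing $\sqrt{r_n}\,\Gamma$. By Montel's theorem and the identity theorem, there is a finite set $F_n\subset V_n$, within distance $1/n$ of $\sqrt{r_n}\,\zeta_0$, such that
\[
|f|\le\|f\|_\infty/n\quad\text{on }\sqrt{r_n}\,\Gamma
\]
whenever $f\in H^\infty(\bB_2)$ vanishes on $F_n$. Let $F=\bigcup F_n$. Then $\Gamma\subset\Sigma(\N)$ by Lemma~\ref{L:spectrum}(iii), and so $\Gamma\subset Z(\I(\ol F))$ by Lemma~\ref{L:spectrum}(i).

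Let $B$ be the Blaschke product of any subsequence of $(r_n)$. Since $|1-r_nw|\ge|1-w|/2$, we have $|B'(w)|\le C|1-w|^{-2}$ and $|B''(w)|\le C|1-w|^{-4}$. So $g=(1-w)^4B$ has bounded second derivative, and its $m$th Taylor coefficient is $O(m^{-2})$. By \eqref{E:weights}, $\|q^m\|=O(m^{1/4})$, whence $g\circ q\in\M_2$. Taking all the $r_n$ shows that $\N$ has no common zero in $\bB_2\setminus\bigcup V_n$. Omitting one $r_n$ and multiplying by polynomials that vanish on $F_n$ shows that $\N$ has no common zero in $V_n\setminus F_n$.
\end{proof}

Second, we find the exact range of Theorem~\ref{T:pick} among the spaces $\cH_s$. The infinite product below is of the type that Horowitz \cite{Horowitz} introduced for zero sets in Bergman spaces.

\begin{theorem}\label{T:sharp}
The criterion of Theorem~\ref{T:pick} holds for $\cH_s$ if $s\le1$ or $d=1$. If $s>1$ and $d\ge2$, it fails for the circle $K=\{(w,0,\dots,0):|w|=1\}$. More precisely, there is a weak-$*$ closed ideal $\N$ such that $\Sigma(\N)\subset K$ and every $f\in\N$ vanishes on every radius ending in $K$, but $\N\cap\A$ is not weak-$*$ dense in $\N$.
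\end{theorem}

\begin{proof}
For $s\le1$, $\cH_s$ is a complete Pick space. For $d=1$ and $s>1$, the algebras $\M$ and $\A$ and the weak-$*$ topology are the same as for $s=1$, and the criterion involves nothing else. So let $s>1$ and $d\ge2$, and define
\[
G(w)=\prod_{j\ge0}\frac{1-2w^{4^j}}{1-\frac12w^{4^j}},\qquad w\in\bD .
\]
The $j$th factor has modulus at most $2$ and differs from $1$ by at most $3|w|^{4^j}$. If $n\ge0$ is the least integer with $4^n(1-|w|)\ge1$, then
\begin{equation}\label{E:growth}
|G(w)|\le2^n\exp\Big(3\sum_{i\ge0}e^{-4^i}\Big)\le C(1-|w|^2)^{-1/2}.
\end{equation}
The zeros of $G$ consist of $4^j$ points of modulus $\rho_j=2^{-4^{-j}}$ for each $j\ge0$.

We claim that $z_2G(z_1)\in\M$. Expand a holomorphic function as $g=\sum_\beta g_\beta(z_1)z_2^{\beta_2}\cdots z_d^{\beta_d}$. Since $\|z^\alpha\|_{\cH_s}^2=\alpha!\,\Gamma(s)/\Gamma(s+|\alpha|)$, the beta integral gives
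\[
\|g\|_{\cH_s}^2=\sum_\beta\frac{\beta!\,\Gamma(s)}{\Gamma(s+|\beta|-1)}\int_\bD|g_\beta(w)|^2(1-|w|^2)^{s+|\beta|-2}\,dA(w),
\]
where $dA$ is normalized area measure. Multiplication by $z_2G(z_1)$ raises $\beta_2$ by one. This multiplies the integrand by $|G(w)|^2(1-|w|^2)$, which is bounded by \eqref{E:growth}. It multiplies the coefficient by
\[
\frac{\beta_2+1}{s+|\beta|-1}\le\max\Big\{1,\frac1{s-1}\Big\},
\]
and the claim follows.

For $f\in\M$ put $f^\sharp(w)=(\partial_2f)(w,0,\dots,0)$. Let $\N$ consist of the multipliers $f$ that vanish on the disc $\bD\times\{0\}$ and for which $f^\sharp$ vanishes at the zeros of $G$. This is a weak-$*$ closed ideal containing $z_2G(z_1)$. It also contains $z_2^2,\dots,z_d^2$, so $\Sigma(\N)\subset K$ by Lemma~\ref{L:spectrum}(i). By \eqref{E:henkin}, $\N\subset\W(K)$.

Let $f\in\N\cap\A$. Cauchy's estimate gives $(1-|w|^2)^{1/2}|g^\sharp(w)|\le\|g\|_\infty$ for all $g\in\M$. As $f$ is a uniform limit of polynomials, we get
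\begin{equation}\label{E:little}
\lim_{|w|\to1}(1-|w|)^{1/2}|f^\sharp(w)|=0 .
\end{equation}
Suppose that $f^\sharp\ne0$, and let $cw^m$ be the first non-zero term of its Taylor series. By Jensen's formula,
\[
\max_{|w|=\rho_n}|f^\sharp(w)|\ge|c|\rho_n^m\prod_{j<n}\Big(\frac{\rho_n}{\rho_j}\Big)^{4^j}
=|c|\rho_n^m\prod_{j<n}2^{1-4^{j-n}}\ge|c|\,2^{-m}\,2^{n-1/3}.
\]
Since $1-\rho_n\ge4^{-n}/2$, this contradicts \eqref{E:little}. So $f^\sharp=0$. The weak-$*$ continuous functional $f\mapsto f^\sharp(0)$ therefore vanishes on $\N\cap\A$, but it takes the value $1$ at $z_2G(z_1)\in\N$.
\end{proof}

Taking $s=d\ge2$, we see that the limits in Corollary~\ref{C:ball}(ii) cannot be replaced by radial limits, even at every point of $K$.

Theorem~\ref{T:main} classifies the closed ideals for every $\cH_s$. For $s\le1$, and for $s\ge d$ where $\M=H^\infty(\bB_d)$, we have expressed the answer without essential norms. We do not know whether this is possible in the remaining range.

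\begin{question}
Let $\cH=\cH_s$ with $1<s<d$. Does Theorem~\ref{T:main} remain true if $\E(K)$ is replaced by the ideal of multipliers that tend to $0$ at every point of $K$?
\end{question}

\end{document}
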